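\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notn}[lem]{Definition/Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{constr}[lem]{Construction}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\D}{\mathsf D}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
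\newcommand{\p}{\mathfrak p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\AC}{\mathcal A_C}
\newcommand{\BC}{\mathcal B_C}
\newcommand{\LC}{\mathcal L_C}
\newcommand{\PC}{\mathcal P_C}
\newcommand{\IC}{\mathcal I_C}
\newcommand{\GPC}{\mathcal{GP}_C}
\newcommand{\GIC}{\mathcal{GI}_C}
\newcommand{\ICD}{\mathcal I_{C^\dagger}}
\newcommand{\GICD}{\mathcal{GI}_{C^\dagger}}
\newcommand{\YC}{\mathcal Y_C^d}
\newcommand{\pcpd}{\PC\text{-}\pd}
\newcommand{\gpcpd}{\GPC\text{-}\pd}
\newcommand{\icdid}{\ICD\text{-}\id}
\newcommand{\gicdid}{\GICD\text{-}\id}
\newcommand{\GC}{\mathrm G_C}

\begin{document}

\title[The range of balance for relative cohomology]{The range of balance for relative cohomology with respect to a semidualizing module}
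\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a semidualizing module over a commutative ring. We show that the relative cohomology of a module of finite $\GC$-projective dimension can be computed from coresolutions of the second variable, with no hypothesis on the ring or on that variable. This contains the balance theorem of Sather-Wagstaff, Sharif and White, which needs a Cohen-Macaulay ring, a dualizing module, and a finiteness condition on each variable. We then prove that the remaining hypothesis is necessary. Over a noetherian local ring with $C$ not free, no choice of coresolving category extends the result to even one finitely generated module of infinite $\GC$-projective dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A relative cohomology functor is defined by resolving one of the two variables of $\Hom_R(-,-)$ by modules from a chosen class. It is \emph{balanced} when it can also be computed by resolving the other variable. For instance, Holm~\cite{holm} showed that Gorenstein projective resolutions of $M$ and Gorenstein injective coresolutions of $N$ give the same cohomology when both can be chosen bounded.

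This paper concerns balance for the functors attached to a semidualizing module $C$ over a commutative ring $R$. One resolves by the classes $\PC$ and $\GPC$ of $C$-projective and $\GC$-projective modules, and one coresolves by their injective counterparts $\IC$ and $\GIC$; see Section~\ref{sec1} for definitions. Suppose that $R$ is Cohen-Macaulay with a dualizing module $D$, and set $C^\dagger=\Hom_R(C,D)$. Sather-Wagstaff, Sharif and White~\cite[Thm.~A]{ssw} proved that
\begin{align*}
\ext^n_{\PC}(M,N)&\cong\ext^n_{\ICD}(M,N)
&&\text{if $\pcpd(M)$ and $\icdid(N)$ are finite,}\\
\ext^n_{\GPC}(M,N)&\cong\ext^n_{\GICD}(M,N)
&&\text{if $\gpcpd(M)$ and $\gicdid(N)$ are finite.}
\end{align*}
The argument was axiomatized in~\cite{ssw2} and by Becerril, Mendoza and P\'erez~\cite{bmp}; the versions of these isomorphisms obtained there keep a finiteness condition on each variable. Without such conditions, the standard classes balance only in special situations. Abolfath Beigi, Divaani-Aazar and Tousi~\cite[(3.4)]{adt} showed that, over a noetherian ring, $\ext_{\PC}$ and $\ext_{\mathcal I_B}$ agree on all modules only when $B$ and $C$ are projective. Holm's isomorphisms extend to all modules exactly when the ring, assumed noetherian of finite Krull dimension, is virtually Gorenstein~\cite{zad}.

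We ask which hypotheses of~\cite[Thm.~A]{ssw} are needed for balance itself, and which are needed only because one coresolves by $\GICD$. Our first result removes every hypothesis on $R$ and on $N$. For an integer $d\geq0$, set
$$\YC=\{Y\mid \ext^{\geq1}_R(W,\Hom_R(C,Y))=0\text{ for each $W$ with }\pd_R(W)\leq d\}.$$
The following is contained in Theorem~\ref{balance} and Proposition~\ref{recover}.

\begin{intthm}\label{thmA}
Let $R$ be a commutative ring, $C$ a semidualizing $R$-module and $d\geq0$ an integer. Every $R$-module $N$ has a proper $\YC$-coresolution of length at most $d$, and the following hold for all $R$-modules $M$, $N$ and all integers $n$.
\begin{enumerate}[\quad\rm(a)]
\item If $\pcpd(M)\leq d$, then $\ext^n_{\PC}(M,N)\cong\ext^n_{\YC}(M,N)$.
\item If $\gpcpd(M)\leq d$, then $\ext^n_{\GPC}(M,N)\cong\ext^n_{\YC}(M,N)$.
\item Assume that $R$ is Cohen-Macaulay with a dualizing module and $d=\dim(R)$. Then $\ext^n_{\YC}(M,N)$ is isomorphic to $\ext^n_{\ICD}(M,N)$ if $\icdid(N)<\infty$, and to $\ext^n_{\GICD}(M,N)$ if $\gicdid(N)<\infty$.
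\end{enumerate}
\end{intthm}

When $R$ is noetherian of Krull dimension $d$, the bounds in (a) and (b) just say that the dimensions are finite. Thus Theorem~\ref{thmA} contains~\cite[Thm.~A]{ssw}. The change of coresolving class is unavoidable: by Proposition~\ref{forced}, the class $\GICD$ fails for every module $N$ outside the range of~\cite[Thm.~A]{ssw}.

It is then natural to ask whether a better class would remove the hypothesis on $M$ too. Our second result shows that it cannot be removed for any finitely generated module. It is contained in Theorem~\ref{converse} and Corollary~\ref{all}.

\begin{intthm}\label{thmB}
Let $R$ be a noetherian local ring and $C$ a semidualizing $R$-module. Assume that $C\not\cong R$ or, more generally, that some finitely generated $\GC$-projective module is not free. For a finitely generated $R$-module $M$, the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
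\item $\gpcpd(M)<\infty$.
\item There is a subcategory $\cY$ such that every $R$-module $N$ has a proper $\cY$-coresolution and
$$\ext^n_{\GPC}(M',N)\cong\ext^n_{\cY}(M',N)$$
for all $n$, all $N$ and all $M'\in\GPC\cup\{M\}$.
\end{enumerate}
In particular, $\ext_{\GPC}$ is balanced on all pairs of modules with some functor $\ext_{\cY}$ if and only if $C$ is dualizing.
\end{intthm}

The isomorphisms in (ii) are not assumed to be natural, and $\cY$ need not be part of a cotorsion pair. Examples~\ref{ex1} and~\ref{ex2} show that neither the assumption on $C$ nor the finite generation of $M$ can be omitted.

The closest relatives of Theorem~\ref{thmB} are the rigidity theorems for approximations by finitely generated modules due to Christensen, Piepmeyer, Striuli and Takahashi~\cite{cpst}, Takahashi~\cite{tak}, and Mifune and Tanigawa~\cite{mt}. From~\cite{cpst} we take the idea of testing an approximation of the residue field against a nonfree totally reflexive module. The approximations that occur here need not be finitely generated, and Section~\ref{sec3} develops a substitute for that finiteness.

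\section{Categories, Hulls, and Relative Cohomology}\label{sec1}

This section fixes notation and constructs the resolutions used in the paper.

\begin{notn}\label{basic}
Throughout, $R$ is a commutative ring and $\cM$ is the category of $R$-modules. Unadorned functors are taken over $R$. Subcategories are full, additive and closed under isomorphisms. We write $X\perp Y$ when $\ext^{\geq1}(X,Y)=0$, and similarly for classes of modules. The $i$th syzygy of $W$ in a projective resolution is $\Omega^iW$.

An $\cX$-resolution $X$ of $M$ is \emph{proper} if the augmented resolution $X^+$, which is exact, is also $\Hom(\cX,-)$-exact. Then $\ext^n_{\cX}(M,N)=\HH^n(\Hom(X,N))$. Dually, a $\cY$-coresolution $Y$ of $N$ is proper if the augmented coresolution ${}^+Y$ is $\Hom(-,\cY)$-exact, and then $\ext^n_{\cY}(M,N)=\HH^n(\Hom(M,Y))$. Proper resolutions and coresolutions are unique up to homotopy equivalence.

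As in~\cite[(5.1)]{ssw}, the two functors are \emph{balanced} at $(M,N)$ if the morphisms
$$\Hom(M,Y)\to\Hom(X,Y)\leftarrow\Hom(X,N)$$
are quasiisomorphisms. By the usual double complex argument, this holds when $X^+$ is $\Hom(-,\cY)$-exact and ${}^+Y$ is $\Hom(\cX,-)$-exact.
\end{notn}

\begin{notn}
We fix a \emph{semidualizing} module $C$. This means that $C$ has a resolution by free modules of finite rank, the homothety map $R\to\Hom(C,C)$ is bijective, and $C\perp C$. Over a noetherian ring, $C$ is \emph{dualizing} if also $\id(C)<\infty$.

The category $\PC$ consists of the modules $C\otimes P$ with $P$ projective, and $\IC$ consists of the modules $\Hom(C,I)$ with $I$ injective. A module $G$ is \emph{$\GC$-projective} if $G\perp\PC$ and $G$ has a proper $\PC$-coresolution. These modules form the category $\GPC$, and $\GIC$ is defined dually using $\IC$. The least length of an $\cX$-resolution of $M$ is $\cX\text{-}\pd(M)$, and $\cY\text{-}\id(N)$ is defined dually.

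The \emph{Auslander class} $\AC$ consists of the modules $W$ with $\tor_{\geq1}(C,W)=0$ and $C\perp C\otimes W$ for which $W\to\Hom(C,C\otimes W)$ is bijective. The \emph{Bass class} $\BC$ consists of the modules $N$ with $C\perp N$ and $\tor_{\geq1}(C,\Hom(C,N))=0$ for which $C\otimes\Hom(C,N)\to N$ is bijective.
\end{notn}

\begin{fact}\label{standard}
For (a)--(c) see~\cite{hw,tw,white} or the summary in~\cite[\S3]{ssw}.
\begin{enumerate}[\quad\rm(a)]
\item The functors $C\otimes-$ and $\Hom(C,-)$ are inverse equivalences between $\AC$ and $\BC$. Both classes have the two-of-three property for short exact sequences. The class $\AC$ is closed under summands and direct limits, and contains the modules of finite projective dimension. One has $\pcpd(L)\leq d$ if and only if $L\cong C\otimes W$ with $\pd(W)\leq d$.
\item The class $\GPC$ contains the projective and the $C$-projective modules. It is closed under extensions, kernels of epimorphisms, direct sums and summands. The cosyzygies in a proper $\PC$-coresolution of a module in $\GPC$ are in $\GPC$. If $\pcpd(L)<\infty$, then $\GPC\perp L$. The dual statements hold for $\GIC$.
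\item If $\gpcpd(M)\leq d$, then $M$ has a $\GPC$-resolution of length at most $d$ that is \emph{strict}, meaning that its terms in positive degrees are in $\PC$. Bounded strict resolutions are proper. The dual statements hold for $\GIC$.
\item If $R$ is noetherian, then modules of finite flat dimension have projective dimension at most $\dim(R)$; see~\cite{jensen,rg}.
\item Let $R$ be noetherian, and view $R$-modules as modules over the trivial extension $S=R\ltimes C$ through $S\to R$. Then $\gpcpd(M)$ is the Gorenstein projective dimension of $M$ over $S$, by~\cite[(2.16)]{hj}. There is an $S$-isomorphism $\Hom_R(S,C)\cong S$.
\end{enumerate}
\end{fact}

\begin{fact}\label{cotorsion}
A \emph{cotorsion pair} $(\cW,\cZ)$ is a pair of classes, each the $\ext^1$-orthogonal of the other. It is \emph{hereditary} if $\cW\perp\cZ$. It is \emph{complete} if each module $N$ fits in exact sequences $0\to N\to Z\to W\to0$ and $0\to Z'\to W'\to N\to0$ with $W,W'\in\cW$ and $Z,Z'\in\cZ$.

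Let $\cS$ be a set of modules. A module is \emph{$\cS$-filtered} if it is a transfinite extension of modules in $\cS$. If $\ext^1(\cS,L)=0$, then $\ext^1(G,L)=0$ for each $\cS$-filtered $G$. Moreover, every module embeds in such a module $L$ with $\cS$-filtered cokernel; see~\cite{et}. Consequently, for each module $W$ the class $\{Z\mid W\perp Z\}$ is the right half of a complete hereditary cotorsion pair. We call it the pair \emph{generated by $W$}. Its left half consists of the summands of the modules filtered by $R$ and the $\Omega^iW$ with $i\geq 0$.

The modules of projective dimension at most $d$ form the left half of a complete hereditary cotorsion pair, and those of injective dimension at most $d$ form the right half of one; see~\cite{aejo}.
\end{fact}

\begin{defn}
Let $\LC$ be the class of modules $L$ with $\GPC\perp L$. As $\GPC$ is closed under syzygies, it is enough to require $\ext^1(\GPC,L)=0$. A \emph{hull} of a module $M$ is an exact sequence
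\begin{equation}\label{hull}
0\to M\to C\otimes W\to G\to0
\end{equation}
with $W\in\AC$, $C\otimes W\in\LC$ and $G\in\GPC$.
\end{defn}

\begin{lem}\label{LC}
\begin{enumerate}[\rm(a)]
\item Every homomorphism from a module in $\GPC$ to a module in $\LC$ factors through a module in $\PC$.
\item There is a set $\cS$ of finitely generated $\GC$-projective modules such that $\BC=\{N\mid\ext^1(\cS,N)=0\}$. In particular, $\LC\subseteq\BC$.
\item The class $\LC$ has the two-of-three property.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Embed the source in a $C$-projective module with cokernel in $\GPC$. The homomorphism extends along this embedding.

(b) Let $F$ be a resolution of $C$ by free modules of finite rank. The complex
$$0\to R\to\Hom(F_0,C)\to\Hom(F_1,C)\to\cdots$$
is exact; let $G^1,G^2,\ldots$ be its cosyzygies. Applying $\Hom(-,N)$ to it gives the augmented complex $F\otimes\Hom(C,N)\to N\to0$. When $C\perp N$, the exactness of the latter is equivalent both to $N\in\BC$ and to the vanishing of all $\ext^1(G^j,N)$. The case $N\in\PC$ shows that the displayed coresolution of $R$ is proper, so $G^j\in\GPC$. Let $\cS$ consist of the $G^j$, the module $C$, and the syzygies of $C$ in $F$.

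(c) Only kernels of epimorphisms need an argument. Let $0\to L'\to L\to L''\to0$ be exact with $L,L''\in\LC$. Then $L'\in\BC$ by (b), so the sequence is $\Hom(\PC,-)$-exact. By (a) it is $\Hom(\GPC,-)$-exact, and hence $\ext^1(\GPC,L')=0$.
\end{proof}

\begin{constr}\label{res}
Given a hull~\eqref{hull}, let $P$ be a projective resolution of $W$. The kernel $G_0$ of the epimorphism $C\otimes P_0\to G$ is in $\GPC$, and there is an exact sequence
$$X^+=\quad\cdots\to C\otimes P_2\to C\otimes P_1\to G_0\to M\to0.$$
Its syzygies $C\otimes\Omega^iW$, for $i\geq1$, are in $\LC$ by Lemma~\ref{LC}(c). Thus $X$ is a proper $\GPC$-resolution of $M$. The inclusion $X\subseteq C\otimes P$ induces maps
\begin{equation}\label{compute}
\ext^n(W,\Hom(C,N))\to\ext^n_{\GPC}(M,N)
\end{equation}
that are surjective for $n=1$ and bijective for $n\geq2$.
\end{constr}

The next lemma is known, see~\cite{lhx}; we include a short proof.

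\begin{lem}\label{stable}
The cycle modules of an exact and $\Hom(-,\PC)$-exact complex in $\GPC$ are $\GC$-projective.
\end{lem}

\begin{proof}
Each cycle module $N$ satisfies $N\perp\PC$ and fits in an exact sequence $0\to N\to G\to N'\to0$ with $G\in\GPC$ and $N'$ a cycle module. Let $\mathcal U$ be the class of modules $U$ that contain a copy of some cycle module $N$ with $U/N\in\GPC$. Then $\mathcal U\perp\PC$. The pushout $G'$ of $U\leftarrow N\to G$ is an extension of $U/N$ by $G$, so it is in $\GPC$; also $G'/U\cong N'$. Embed $G'$ in $Q\in\PC$ with $Q/G'\in\GPC$. Then $Q/U\in\mathcal U$. Iteration gives a proper $\PC$-coresolution of $U$, so $\mathcal U\subseteq\GPC$.
\end{proof}

\begin{prop}\label{hulls}
Let $M$ be an $R$-module.
\begin{enumerate}[\quad\rm(a)]
\item One has $\gpcpd(M)\leq d$ if and only if $M$ has a hull with $\pd(W)\leq d$.
\item If $R$ is noetherian and local, then $M$ has a hull.
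\end{enumerate}
\end{prop}

\begin{proof}
(a) One direction follows from Construction~\ref{res}. For the other, take a strict resolution of length at most $d$, and let $L'$ be the kernel of its augmentation $G_0\to M$. Embed $G_0$ in $Q\in\PC$ with $Q/G_0\in\GPC$. Then $\pcpd(Q/L')\leq d$, so $0\to M\to Q/L'\to Q/G_0\to0$ is a hull as required.

(b) Set $S=R\ltimes C$. Totally acyclic complexes of projective $S$-modules remain exact when tensored with injective modules~\cite[(5.1.4)]{chr}. Hence, by~\cite[(4.4),(4.9)]{ss}, the Gorenstein projective $S$-modules form the left half of a cotorsion pair generated by a set. That is, for some set $\cS$ they are exactly the summands of the $\cS$-filtered modules.

Restrict scalars along $R\to S$. A totally acyclic complex $T$ of projective $S$-modules becomes a complex in $\GPC$. For each projective $R$-module $P$, the complex $\Hom_R(T,C\otimes P)\cong\Hom_S(T,S\otimes P)$ is exact. By Lemma~\ref{stable}, the modules in $\cS$ are $\GC$-projective over $R$.

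Fact~\ref{cotorsion} gives an exact sequence of $R$-modules $0\to M\to L\to G\to0$ with $\ext^1_R(\cS,L)=0$ and $G$ filtered by $\GC$-projective modules. By Fact~\ref{standard}(e), the module $G$ is Gorenstein projective over $S$, so $G\in\GPC$. Every $\GC$-projective module is a summand of an $\cS$-filtered module over $S$, hence also over $R$. Therefore $L\in\LC$. By Lemma~\ref{LC}(b) we may take $W=\Hom(C,L)$.
\end{proof}

\section{Balance over Arbitrary Rings}\label{sec2}

This section contains the proof of Theorem~\ref{thmA}. Cotorsion pairs are a familiar source of balance; see, e.g., \cite{chen}. Here we use one to coresolve $\Hom(C,N)$, and we return to $N$ by a pushout. This step does not require $N$ to be in the Bass class.

\begin{prop}\label{general}
Let $(\cW,\cZ)$ be a complete hereditary cotorsion pair such that $\cW\subseteq\AC$ and $C\otimes\cW\subseteq\LC$. Set $\cY=\{Y\mid\Hom(C,Y)\in\cZ\}$.
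\begin{enumerate}[\quad\rm(a)]
\item Every module $N$ has a proper $\cY$-coresolution $Y$ such that ${}^+Y$ is also $\Hom(\GPC,-)$-exact.
\item If $M$ has a hull with $W\in\cW$, then $\ext_{\GPC}$ and $\ext_{\cY}$ are balanced at $(M,N)$ for every module $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose an exact sequence $0\to\Hom(C,N)\to Z\to A\to0$ with $Z\in\cZ$ and $A\in\cW$. It stays exact under $C\otimes-$, because $A\in\AC$. Push out along the evaluation map to get a commutative diagram with exact rows
$$\xymatrix{
0\ar[r]&C\otimes\Hom(C,N)\ar[r]\ar[d]&C\otimes Z\ar[r]\ar[d]&C\otimes A\ar[r]\ar@{=}[d]&0\\
0\ar[r]&N\ar[r]&Y^0\ar[r]&C\otimes A\ar[r]&0.}$$
Call the bottom row $\zeta$. Adjunction gives another commutative diagram
$$\xymatrix{
0\ar[r]&\Hom(C,N)\ar[r]\ar@{=}[d]&Z\ar[r]\ar[d]&A\ar[r]\ar[d]^{\cong}&0\\
0\ar[r]&\Hom(C,N)\ar[r]&\Hom(C,Y^0)\ar[r]&\Hom(C,C\otimes A).}$$
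It shows that $\zeta$ is $\Hom(C,-)$-exact and that $\Hom(C,Y^0)\cong Z$. Thus $Y^0\in\cY$. Since $C\otimes A\in\LC$, Lemma~\ref{LC}(a) implies that $\zeta$ is $\Hom(\GPC,-)$-exact.

Let $f\colon N\to Y'$ be a homomorphism with $Y'\in\cY$. As $A\perp\Hom(C,Y')$, the map $\Hom(C,f)$ extends to $Z\to\Hom(C,Y')$. The adjoint map $C\otimes Z\to Y'$ and $f$ induce the same map on $C\otimes\Hom(C,N)$, so $f$ extends to the pushout $Y^0$. Hence $\zeta$ is $\Hom(-,\cY)$-exact. Repeat the construction with $C\otimes A$ in place of $N$, and splice the resulting sequences.

(b) Let $X$ be the resolution from Construction~\ref{res}. For $Y'\in\cY$ we have $W\perp\Hom(C,Y')$, so $\Hom(X^+,Y')$ is exact by~\eqref{compute}. Together with (a), this verifies the criterion in~\ref{basic}.
\end{proof}

The next result contains parts (a) and (b) of Theorem~\ref{thmA}.

\begin{thm}\label{balance}
Every module $N$ has a proper $\YC$-coresolution of length at most $d$. If $\gpcpd(M)\leq d$, then $\ext_{\GPC}$ and $\ext_{\YC}$ are balanced at $(M,N)$. If $\pcpd(M)\leq d$, then so are $\ext_{\PC}$ and $\ext_{\YC}$. When $R$ is noetherian and $d\geq\dim(R)$, it suffices that these dimensions be finite.
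\end{thm}

\begin{proof}
By Facts~\ref{standard} and~\ref{cotorsion}, Proposition~\ref{general} applies to the class $\cW$ of modules of projective dimension at most $d$, and then $\cY=\YC$. Let $N^d$ be the $d$th cosyzygy in the coresolution from Proposition~\ref{general}(a). That coresolution is $\Hom(C,-)$-exact, so
$$\ext^i(W,\Hom(C,N^d))\cong\ext^{i+d}(W,\Hom(C,N))=0$$
for $i\geq1$ and $W\in\cW$. Thus $N^d\in\YC$, and we may end the coresolution there.

The first balance statement follows from Propositions~\ref{hulls}(a) and~\ref{general}(b). It implies the second, because a bounded $\PC$-resolution is proper both as a $\GPC$-resolution and as a $\PC$-resolution. The last assertion follows from Fact~\ref{standard}(a),(d) and Proposition~\ref{hulls}(a).
\end{proof}

\begin{disc}
The class $\YC$ is the largest one for which the theorem holds. Indeed, if $\pd(W)\leq d$, then $\ext^n_{\PC}(C\otimes W,Y)\cong\ext^n(W,\Hom(C,Y))$, and balance forces this to vanish for $n\geq1$ and $Y$ in the coresolving class.

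The theorem has a dual. Let $\cX$ consist of the modules $X$ such that $C\otimes X\perp V$ whenever $\id(V)\leq d$. Then every module $M$ has a proper $\cX$-resolution, and $\ext_{\cX}$ and $\ext_{\GIC}$ are balanced at $(M,N)$ whenever $\GIC\text{-}\id(N)\leq d$. The proof is dual: start from an approximation $0\to V\to Z\to C\otimes M\to0$, apply $\Hom(C,-)$, and pull back along $M\to\Hom(C,C\otimes M)$.
\end{disc}

We now compare these results with~\cite[Thm.~A]{ssw}.

\begin{fact}\label{CM}
Let $R$ be Cohen-Macaulay with a dualizing module $D$. Then $C^\dagger=\Hom(C,D)$ is semidualizing and $C\otimes C^\dagger\cong D$. By~\cite[(4.6)]{hj}, one has $\gicdid(N)<\infty$ if and only if $N\in\BC$, and $\gpcpd(M)<\infty$ if and only if $M\in\mathcal A_{C^\dagger}$. By~\cite[(2.7)]{ssw3}, one has $\icdid(N)<\infty$ if and only if $\pcpd(N)<\infty$.
\end{fact}

\begin{prop}\label{recover}
Let $R$ be Cohen-Macaulay of dimension $d$ with a dualizing module $D$. Every bounded strict $\GICD$-coresolution is a proper $\YC$-coresolution. Consequently, Theorem~\ref{thmA}(c) holds.
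\end{prop}

\begin{proof}
We first show that $\GICD\subseteq\YC$. Given $H_0\in\GICD$, there are exact sequences
$$0\to H_{j+1}\to\Hom(C^\dagger,I_j)\to H_j\to0$$
with $I_j$ injective and $H_{j+1}\in\GICD\subseteq\BC$. They stay exact under $\Hom(C,-)$, and their middle terms become $\Hom(D,I_j)$. If $\pd(W)\leq d$, then $\tor_{\geq1}(D,W)=0$, and so $W\perp\Hom(D,I_j)$. Hence, for $i\geq1$,
$$\ext^i(W,\Hom(C,H_0))\cong\ext^{i+d}(W,\Hom(C,H_d))=0.$$

A bounded strict $\GICD$-coresolution is spliced from short exact sequences $\zeta$ in $\BC$ whose right-hand terms have finite $\ICD$-injective dimension. By Facts~\ref{standard} and~\ref{CM}, the sequence $\Hom(C,\zeta)$ is exact and its right-hand term has projective dimension at most $d$. For $Y\in\YC$, the complex
$$\Hom(\zeta,Y)\cong\Hom(C\otimes\Hom(C,\zeta),Y)\cong\Hom(\Hom(C,\zeta),\Hom(C,Y))$$
is therefore exact. This proves the first assertion. The second follows from Fact~\ref{standard}(c), since a bounded $\ICD$-coresolution is in particular strict.
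\end{proof}

The last result of this section shows that $\GICD$ cannot replace $\YC$ for any further module $N$.

\begin{prop}\label{forced}
Let $R$ be Cohen-Macaulay with a dualizing module, and let $N$ be an $R$-module. If $\ext^1_{\GPC}(G,N)\cong\ext^1_{\GICD}(G,N)$ for each finitely generated $G\in\GPC$, then $\gicdid(N)<\infty$.
\end{prop}

\begin{proof}
The module $N$ has a proper $\GICD$-coresolution by~\cite[(5.6)]{hj}; let $N\to H$ be its first map. Since $\ext^1_{\GPC}(G,N)=0$, the hypothesis says that $\Hom(G,H)\to\Hom(G,H/N)$ is onto. So $\ext^1(G,N)$ embeds in $\ext^1(G,H)$. As $H\in\BC$, Lemma~\ref{LC}(b) gives $N\in\BC$. Now apply Fact~\ref{CM}.
\end{proof}

\section{Finiteness Results over Local Rings}\label{sec3}

The lemmas of this section are the tools for the proof of Theorem~\ref{thmB}.

\begin{notn}\label{local}
In this section and the next, $(R,\m,k)$ is noetherian and local, and $\D(R)$ is its derived category. Let $E$ be the injective hull of $k$, and set $(-)^\vee=\Hom(-,E)$ and $(-)^*=\Hom(-,R)$. Let $K$ be the Koszul complex on a generating sequence of $\m$. We write $\cT$ for the thick subcategory of $\D(R)$ generated by $K\otimes C$ and $K\otimes E$. The total homology of each object of $\cT$ has finite length.

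The module $C^{\vee\vee}\cong C\otimes\widehat R$ has finite $\PC$-projective dimension by Fact~\ref{standard}(d). Since $\tor_i(C^\vee,G)^\vee\cong\ext^i(G,C^{\vee\vee})$, we have
\begin{equation}\label{torvan}
\tor_{\geq1}(C^\vee,G)=0\quad\text{for each }G\in\GPC.
\end{equation}
\end{notn}

The first lemma is a variant of an observation of Emmanouil~\cite{emm}. We write $N^{(\N)}$ for the direct sum of countably many copies of $N$.

\begin{lem}\label{tower}
Let $\cdots\xrightarrow{f_2}N_1\xrightarrow{f_1}N_0$ be homomorphisms of modules. Assume that the endomorphism $\delta$ of $\prod_mN_m^{(\N)}$ given by $\delta(z)_m=z_m-f_{m+1}(z_{m+1})$ is bijective. Then the composite $N_m\to N_0$ is zero for some $m$.
\end{lem}

\begin{proof}
Otherwise choose for each $j$ an element $x_j\in N_j$ with nonzero image in $N_0$. Let $y_m\in N_m^{(\N)}$ have $x_m$ in coordinate $m$ and zero elsewhere, and write $(y_m)_m=\delta(z)$. The map $\delta$ acts separately on each coordinate, and it is injective on each. Hence the $j$th coordinate of $z_m$ is the image of $x_j$ when $m\leq j$, and is zero when $m>j$. So all coordinates of $z_0\in N_0^{(\N)}$ are nonzero, which is impossible.
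\end{proof}

The next lemma is our substitute for finite generation. Its telescope of dualized free resolutions is modeled on the study of the homotopy category of projective modules in~\cite{jor,ik}.

\begin{lem}\label{detect}
Let $A\in\AC$ satisfy $(C\otimes A)^{(\N)}\in\LC$. For each $i\geq0$ there is a morphism $k\to T$ in $\D(R)$, with $T\in\cT$, such that the induced map $\tor_i(k,A)\to\HH_i(T\lotimes A)$ is injective.
\end{lem}

\begin{proof}
Set $T_0=K\otimes(C\oplus E)$. We construct morphisms
$$\cdots\to Q(2)\to Q(1)\to Q(0)\simeq k$$
of bounded below complexes of finite rank free modules, each with total homology of finite length. Given $Q(m)$, choose finitely many generators of each module $\Hom_{\D(R)}(Q(m),\Sigma^jT_0)$ with $|j|\leq m$. They define a morphism from $Q(m)$ to a finite sum of shifts of $T_0$. Let $Q(m+1)$ be a free resolution of its fiber. The cone of $Q(m)\to k$ is then in $\cT$, and
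\begin{equation}\label{kill}
\varinjlim_m\Hom_{\D(R)}(Q(m),\Sigma^jT_0)=0\quad\text{for each }j.
\end{equation}

Let $U$ be the telescope of $Q(0)^*\to Q(1)^*\to\cdots$, that is, the cone of the endomorphism $1-\mathrm{shift}$ of $\bigoplus_mQ(m)^*$. Set $V=U\otimes K$; this is a complex of free modules. Since $T_0$ is bounded, one has $Q(m)^*\otimes T_0\cong\Hom(Q(m),T_0)$. Thus~\eqref{kill} says that $C\otimes V$ and $E\otimes V$ are exact.

We claim that $\Hom(V,P)$ is exact for each projective module $P$. The homology of $K\otimes E$ has finite length and $E\otimes P$ is injective, so the natural morphisms
$$\Hom(K,P)\to\Hom(K\otimes E,E)\otimes P\to\Hom(K\otimes E,E\otimes P)$$
are quasiisomorphisms. As $U$ consists of free modules, $\Hom(U,-)$ preserves quasiisomorphisms of bounded complexes. Hence $\Hom(V,P)\simeq\Hom(E\otimes V,E\otimes P)$, and the latter complex is exact. This proves the claim.

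It follows that $C\otimes V$ is an exact and $\Hom(-,\PC)$-exact complex in $\PC$. Its cycles are $\GC$-projective by Lemma~\ref{stable}. The hypothesis on $A$ now shows that
$$\Hom(V,A^{(\N)})\cong\Hom(C\otimes V,(C\otimes A)^{(\N)})$$
is exact. Up to a shift, this is the cone of the endomorphism $1-\mathrm{shift}$ of
$$\prod_m\Hom(Q(m)^*\otimes K,A^{(\N)})\cong\prod_m(Q(m)\otimes K^*\otimes A)^{(\N)}.$$
So Lemma~\ref{tower} applies to the modules $N_m=\HH_i(Q(m)\otimes K^*\otimes A)$, and $N_m\to N_0$ is zero for some $m$.

Set $T=\cone(Q(m)\to k)\otimes K^*$, an object of $\cT$. The morphism $k\otimes K^*\to T$ induces an injection on $\HH_i(-\lotimes A)$. The complex $k\otimes K^*$ has zero differential, so it has $k$ as a direct summand. The composite $k\to k\otimes K^*\to T$ is as required.
\end{proof}

\begin{lem}\label{betti}
Let $M$ be a finitely generated module with a hull~\eqref{hull}.
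\begin{enumerate}[\quad\rm(a)]
\item If $(C\otimes W)^{(\N)}\in\LC$, then $\tor_i(k,W)$ has finite length for each $i\geq1$.
\item If $\tor_i(k,W)=0$ for $i\gg0$, then $\gpcpd(M)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $P_{\geq0}$ be a projective resolution of $W$, and choose a proper coresolution
\begin{equation}\label{cores}
0\to G\to C\otimes P_{-1}\to C\otimes P_{-2}\to\cdots
\end{equation}
with each $P_j$ projective. Splice it to $C\otimes P_{\geq0}$ through the map $C\otimes P_0\to G$. By Fact~\ref{standard}(a), the result has the form $C\otimes P$ for a complex $P$ of projective modules that has $P_{\geq0}$ as a quotient. The complex $C\otimes P$ contains the resolution $X$ of Construction~\ref{res}, and the quotient is~\eqref{cores}. Thus $C\otimes P\simeq M$. The terms of $X$, and the terms and cycles of~\eqref{cores}, are in $\GPC$. So~\eqref{torvan} gives
$$E\otimes P\cong C^\vee\otimes(C\otimes P)\simeq C^\vee\otimes X\simeq C^\vee\lotimes M.$$
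As $M$ is finitely generated, every homology module of $K\otimes C\otimes P$ and of $K\otimes E\otimes P$ has finite length.

The functor $-\otimes P$ takes bounded exact complexes to exact complexes. It therefore induces a triangle functor on the bounded derived category, computed on bounded representatives. Hence $\HH_i(T\otimes P)$ has finite length for all $T\in\cT$ and all $i$. Fix $i\geq1$, and take $k\to T$ from Lemma~\ref{detect} with $A=W$. In the commutative square
$$\xymatrix{
\HH_i(k\otimes P)\ar[r]\ar[d]_{\cong}&\HH_i(T\otimes P)\ar[d]\\
\tor_i(k,W)\ar[r]&\HH_i(T\otimes P_{\geq0})}$$
the bottom map is injective. So $\tor_i(k,W)$ embeds in $\HH_i(T\otimes P)$.

(b) For each finitely generated module $N$, the homology of $N\otimes K$ has finite length and lies in a range of degrees independent of $N$. The hypothesis therefore implies that $K\otimes W$ has finite flat dimension, and hence finite projective dimension. Thus $K\otimes C\otimes W$ is isomorphic in $\D(R)$ to a bounded complex in $\PC$.

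Over $S=R\ltimes C$, the complexes $K\otimes C\otimes W$ and $K\otimes G$ now have finite Gorenstein projective dimension, by Fact~\ref{standard}(e). So does $K\otimes M$, by the two-of-three property~\cite[(3.9)]{vel}. A complex $Y$ with finitely generated total homology has finite Gorenstein projective dimension exactly when $\mathbf R\!\Hom_S(Y,S)$ is homologically bounded and the biduality morphism of $Y$ is an isomorphism; see~\cite[(3.8)]{cfh} and~\cite[(2.3.8)]{chr}. By Nakayama's lemma, both conditions pass from $K\otimes M$ to $M$. Now use Fact~\ref{standard}(e) again.
\end{proof}

The last lemma gives a lower bound to set against these finiteness results. It rests on a comparison of a direct sum with a direct product, as in the work of Avramov and Veliche~\cite{av} on stable cohomology. For a complex $Y$ we write $\ext^n(W,Y)=\Hom_{\D(R)}(W,\Sigma^nY)$.

\begin{lem}\label{embed}
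Let $0\to Z\to A\to k\to0$ be an exact sequence of modules. Let $W$ be a module with $W\perp Z$, and let $H$ be a finitely generated module. For each $n\geq0$, the image of the map
$$\ext^n(W,A\lotimes H)\to\ext^n(W,k\lotimes H)$$
contains a copy of $\bigoplus_{j\geq0}\ext^{n+j}(W,k)\otimes_k\tor_j(k,H)$.
\end{lem}

\begin{proof}
Let $P$ be a projective resolution of $W$ and $F$ a minimal free resolution of $H$. Tensor evaluation gives a commutative square
$$\xymatrix{
\Hom(P,A)\otimes F\ar[r]^{\alpha}\ar[d]&\Hom(P,k)\otimes F\ar[d]^{\beta}\\
\Hom(P,A\otimes F)\ar[r]&\Hom(P,k\otimes F)}$$
whose bottom row induces the map in the statement. The morphism $\alpha$ is surjective, with kernel $\Hom(P,Z)\otimes F\simeq\Hom(W,Z)\otimes F$. This kernel has no cohomology in positive degrees, so $\HH^n(\alpha)$ is surjective for $n\geq0$.

Since $F$ is minimal, its differential induces zero on both complexes in the right-hand column. Thus $\beta$ is, up to signs, the inclusion of the direct sum of the complexes $\Sigma^j\Hom(P,k)\otimes F_j$ into their direct product. Hence $\HH^n(\beta)$ is injective, and its source is the direct sum in the statement.
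\end{proof}

\section{The Limits of Balance}\label{sec4}

Here we prove Theorem~\ref{thmB} and test its hypotheses. By Proposition~\ref{hulls}(b) and Construction~\ref{res}, the functor $\ext_{\GPC}$ is defined on all pairs of modules. We first show that any instance of balance produces a cotorsion pair as in Proposition~\ref{general}.

\begin{lem}\label{necessary}
Let $M$ have a hull~\eqref{hull}, and assume that condition \emph{(ii)} of Theorem~\ref{thmB} holds for $M$. Let $(\cW,\cZ)$ be the cotorsion pair generated by $\Omega W$. Then $\cW\subseteq\AC$ and $C\otimes\cW\subseteq\LC$.
\end{lem}

\begin{proof}
The first containment follows from Facts~\ref{standard}(a) and~\ref{cotorsion}. For $Y\in\cY$ and $n\geq1$ we have $\ext^n_{\GPC}(M,Y)\cong\ext^n_{\cY}(M,Y)=0$. So $\Hom(C,Y)\in\cZ$ by~\eqref{compute}.

Let $A\in\cW$, and choose an exact sequence $0\to A'\to P\to A\to0$ with $P$ projective. Set $N=C\otimes A'$. The sequence
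$$0\to N\to C\otimes P\to C\otimes A\to0$$
is exact, and it is $\Hom(-,\cY)$-exact by adjunction. Hence the first map $\iota\colon N\to Y^0$ of a proper $\cY$-coresolution of $N$ factors through $C\otimes P$. For $G'\in\GPC$, this gives $\ext^1(G',\iota)=0$.

On the other hand, $\ext^1_{\cY}(G',N)\cong\ext^1_{\GPC}(G',N)=0$. This means that $\Hom(G',Y^0)\to\Hom(G',Y^0/N)$ is onto, so $\ext^1(G',\iota)$ is injective. Thus $\ext^1(G',N)=0$, and $N\in\LC$. Lemma~\ref{LC}(c) gives $C\otimes A\in\LC$.
\end{proof}

\begin{thm}\label{converse}
Assume that there is a finitely generated $\GC$-projective module $H$ that is not free; for instance, take $H=C$ when $C\not\cong R$. Then conditions \emph{(i)} and \emph{(ii)} of Theorem~\ref{thmB} are equivalent for each finitely generated module $M$.
\end{thm}

\begin{proof}
Theorem~\ref{balance} shows that (i) implies (ii). Assume (ii). Choose a hull~\eqref{hull} of $M$, set $W'=\Omega W$, and let $(\cW,\cZ)$ be the cotorsion pair generated by $W'$. The class $\cW$ is closed under direct sums, so Lemma~\ref{necessary} shows that each of its modules satisfies the hypotheses of Lemma~\ref{detect}.

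In particular $(C\otimes W')^{(\N)}$ is in $\LC$, and so is $(C\otimes W)^{(\N)}$ by Lemma~\ref{LC}(c). Lemma~\ref{betti}(a) now shows that
\begin{equation}\label{fin}
\ext^j(W',k)\cong\tor_{j+1}(k,W)^\vee\quad\text{has finite length for each }j\geq1.
\end{equation}

Choose an exact sequence $0\to Z\to A\xrightarrow{\pi}k\to0$ with $A\in\cW$ and $Z\in\cZ$. Lemma~\ref{detect} gives $T\in\cT$ and a morphism $k\to T$ such that $k\otimes A\to\HH_0(T\lotimes A)$ is injective. The Matlis dual of this injection is a surjection
$$\Hom_{\D(R)}(A,T^\vee)\to\Hom(A,k).$$
Thus $\pi$ factors through $T^\vee$ in $\D(R)$.

The complex $T^\vee$ lies in the thick subcategory generated by $K\otimes C^\vee$ and $K$. By~\eqref{torvan}, the total homology of $T^\vee\lotimes H$ has finite length. By~\eqref{fin}, we can therefore fix $n\geq0$ such that $\ext^n(W',T^\vee\lotimes H)$ has finite length. The map
$$\ext^n(W',A\lotimes H)\to\ext^n(W',k\lotimes H)$$
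induced by $\pi$ factors through this module. Since $W'\perp Z$, Lemma~\ref{embed} shows that
$$\bigoplus_{j\geq0}\ext^{n+j}(W',k)\otimes_k\tor_j(k,H)$$
has finite length.

If $p=\pd(H)$ were finite, then $\ext^p(H,C)\neq0$ by Nakayama's lemma, so $p=0$ and $H$ would be free. Hence $\tor_j(k,H)\neq0$ for all $j\geq0$. It follows that $\ext^j(W',k)=0$ for $j\gg0$, that is, $\tor_j(k,W)=0$ for $j\gg0$. Lemma~\ref{betti}(b) gives $\gpcpd(M)<\infty$.
\end{proof}

\begin{cor}\label{all}
Under the hypothesis of Theorem~\ref{converse}, there is a subcategory $\cY$ such that $\ext_{\GPC}$ and $\ext_{\cY}$ are balanced on $\cM\times\cM$ if and only if $C$ is dualizing.
\end{cor}

\begin{proof}
If $\cY$ exists, then $\gpcpd(k)<\infty$ by Theorem~\ref{converse}. Hence $\ext^n(k,C)=0$ for $n\gg0$, so $C$ is dualizing. If $C$ is dualizing, then every module has finite $\GPC$-projective dimension by Fact~\ref{CM}, and Theorem~\ref{balance} applies.
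\end{proof}

We end with two examples showing that the hypotheses of Theorem~\ref{converse} are needed.

\begin{ex}\label{ex1}
Let $R=k[x,y]/(x,y)^2$ and $C=R$. A submodule of a free module is the direct sum of a free module and a $k$-vector space, and $\ext^1(k,R)\neq0$. So every Gorenstein projective module is free. Condition (ii) then holds for every $M$, with $\cY$ the class of injective modules, while (i) fails for $M=k$.
\end{ex}

\begin{ex}\label{ex2}
Let $Q=k[\![t^3,t^4,t^5]\!]$, with canonical module $\omega$. Set $R=Q[x,y]/(x,y)^2$ and $C=R\otimes_Q\omega$. Then $C$ is semidualizing and not free. Let $\p=(x,y)$, and let $M$ be the residue field of $R_\p$. We show that $M$ satisfies (ii) but not (i).

The ring $R_\p$ is of the type in Example~\ref{ex1}, and $C_\p\cong R_\p$. Free $R_\p$-modules have finite $\PC$-projective dimension over $R$. Hence, for $G\in\GPC$, the $R_\p$-module $G_\p$ is Gorenstein projective, and so it is free. It follows that $\gpcpd(M)=\infty$ and that every $R_\p$-module lies in $\AC\cap\LC$.

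Let $(\cW,\cZ)$ be the cotorsion pair generated by $M$, and let $W\in\cW$. Since $k\in\cZ$, we have $\tor_{\geq1}(k,W)=0$, so $\tor_{\geq1}(-,W)$ vanishes on all $\m$-torsion modules. The module $R_\p/R$ is $\m$-torsion and has flat dimension one. Hence there is an exact sequence
$$0\to W\to W_\p\to W''\to0$$
in which $W''\simeq W\lotimes(R_\p/R)$ has flat dimension at most one. By Fact~\ref{standard} and Lemma~\ref{LC}(c), we get $W\in\AC$ and $C\otimes W\in\LC$. As $M\cong C\otimes M$, Proposition~\ref{general} shows that (ii) holds for $M$.
\end{ex}

\begin{disc}
For finitely generated modules over local rings, one case is not decided here. It is the case where $C\cong R$ and $R$ has nonfree Gorenstein projective modules, none of which is finitely generated.
\end{disc}

\end{document}
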